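\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\hU}{\widehat{U}}

\begin{document}

\begin{center}
{\Large\bf Dilaton-gravity, defects of arbitrary angle,\\[2mm] and the $x$-$y$ swap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jackiw-Teitelboim gravity with a gas of conical defects has been solved when all cone angles are below $2\pi$. We remove this restriction. We show that the Laplace transform of the Weil-Petersson volumes over all cone angles is, at every genus, the $x$-$y$ dual of Mirzakhani's recursion on the curve $x=z^2/2$, $y=e^z$. This gives a closed recursion for the volumes with an explicit kernel. Extending the same wall-crossing to surfaces with asymptotically AdS$_2$ boundaries, we sum the gas and find a string equation for any mixture of angles. For deficits it reduces to the known one-matrix model. For excesses the theory is not a one-matrix model. It obeys topological recursion on the classical curve of the dilaton potential, and its density of states is exactly the difference of an outer and an inner horizon term.
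\end{abstract}

\tableofcontents

\section{Introduction}

Jackiw-Teitelboim (JT) gravity is one of the few models of quantum gravity whose sum over topologies is known to all orders. Saad, Shenker and Stanford \cite{SSS} identified this sum with the genus expansion of a matrix integral, using results of Mirzakhani \cite{Mir} and of Eynard and Orantin \cite{EO}. Other dilaton potentials are reached by adding a gas of defects with cone angles $2\pi\alpha_i$ and weights $\lambda_i$. The gas is described by the prepotential
\be\label{prepot}
\hU(\Phi)=\Phi^2-2\sum_i\lambda_i\,e^{-2\pi(1-\alpha_i)\Phi}.
\ee
The range $\alpha_i<1/2$ was solved in \cite{MT,Witten}. Turiaci, Usatyuk and Weng \cite{TUW} reached $\alpha_i<1$ by taking a limit of the deformed minimal string. They proposed a one-matrix model whose string equation, in a form they attribute to Budd, is
\be\label{TUW}
\mathcal F(u)=\int_{\mathcal C}\frac{d\Phi}{2\pi i}\,e^{2\pi\Phi}\Big(\Phi-\sqrt{\hU(\Phi)-u}\Big),\qquad
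\rho(E)=\frac{e^{S_0}}{2\pi}\int_{E_0}^E\frac{\mathcal F'(u)\,du}{\sqrt{E-u}},
\ee
with $\mathcal F(E_0)=0$ and $\mathcal C$ a vertical line to the right of all singularities. The corresponding Weil-Petersson (WP) volumes were found in \cite{ET,AMN}, and \cite{ET} matched them to \eqref{TUW} in examples.

These results cover only decaying exponentials in the potential. Growing ones correspond to conical excesses, $\alpha>1$. Sauvaget \cite{Sau} proposed to obtain the volumes in this range from flat surfaces, and computed them when one angle is at most $4\pi$ and the others are below $\pi$. Very recently Tan, Wang and Zhang \cite{TWZ} proved that his limit is the WP volume for all angles. They also wrote it as a sum over stable graphs and located its walls. Our goal is to solve the theory for all $\alpha\ge0$, including the sum over defects. We now summarize the results.

The first result concerns closed surfaces. Topological recursion takes a curve $(x,y)$ as input, and a universal finite formula describes the effect of exchanging $x$ and $y$ \cite{BCGLS,ABDKS,Hock}. We apply it to
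\be\label{curve}
x=\tfrac12z^2,\qquad y=e^z ,
\ee
whose recursion produces Mirzakhani's polynomials, and call the dual forms $\omega^{(g)}_{0,n}$. We show that the WP volumes $V_{g,n}$ of cone surfaces satisfy
\be\label{main}
\prod_{i=1}^n\Big(dz_i\int_0^\infty\alpha_i\,d\alpha_i\,e^{-\alpha_iz_i}\Big)V_{g,n}(\alpha_1,\dots,\alpha_n)=(-1)^{g-1}\,\omega^{(g)}_{0,n}(z_1,\dots,z_n)
\ee
whenever $n\geq 1$ and $2g-2+n>0$. This one formula contains every chamber of angles. In real space it becomes the recursion \eqref{rec} with the kernel \eqref{kernel}, which needs no intersection numbers as input. The idea that the swap accounts for contact terms is due to Artemev \cite{Art}. He conjectured it for the resonance transformations of the minimal string, and this was proved in \cite{DSV}. The JT limit of the minimal string curve has $y=\sinh z$. Replacing it by $e^z$ leaves the original recursion unchanged but alters its dual.

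The second result is a string equation for any gas with finitely many species. Set $\cU(z)=2\pi^2\hU(z/2\pi)$. For a superposition $f(s)$ of exponentials $e^{\sigma s}$, let $[f]_J$ be the part with frequency $\sigma\in J$, where $s^2$ is assigned $\sigma=0$. The unknown is a measure $\nu$ on $[0,1)$, and the equations are
\be\label{string}
\begin{gathered}
y(s)=e^s+\int\nu(d\sigma)\,\frac{e^{\sigma s}-e^s}{s},\\
\big[\,\cU(\log y(s))\,\big]_{[-1,0)}=0,\qquad x(s)=\big[\,\cU(\log y(s))\,\big]_{[0,\infty)} .
\end{gathered}
\ee
At small coupling there is a unique small solution, and it is analytic in the $\lambda_i$. The disk density of states is
\be\label{rho}
\rho(E)=\frac{e^{S_0}}{8\pi^2}\big(y(s_+)-y(s_-)\big),\qquad x(s_\pm)=2\pi^2E,
\ee
where $s_\pm\to\pm2\pi\sqrt E$ at zero coupling. When all $\alpha_i\le1$ we recover the matrix model \eqref{TUW} at every genus. When all $\alpha_i>1$ we find
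\be\label{horizons}
\rho(E)=\frac{e^{S_0}}{8\pi^2}\Big(e^{2\pi\Phi_+}-e^{2\pi\Phi_-}\Big),\qquad \hU(\Phi_\pm)=E,
\ee
to all orders in the couplings. The higher topologies are then given by topological recursion, summed over all critical points of $\hU$.

The two results have a different status. Equation \eqref{main} is a theorem about WP volumes. Among its inputs is the comparison theorem of the preprint \cite{TWZ}. The results with AdS$_2$ boundaries also require a definition of the path integral. We define it by requiring that the local wall-crossing of closed surfaces persists when boundaries are present. We do not derive this requirement from the Schwarzian measure.

The paper is organized as follows. Section \ref{sec:review} reviews cone surfaces and describes how they degenerate. Section \ref{sec:swap} introduces the swap and proves \eqref{main}. Section \ref{sec:gas} adds boundaries and derives \eqref{string}. Section \ref{sec:dil} treats growing dilaton potentials, and section \ref{sec:disc} lists open problems. Three technical steps are carried out in the Appendices.

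\section{Cone surfaces: Review and setup}\label{sec:review}

A Riemann surface with $n$ marked points carries a unique hyperbolic metric with cone angles $2\pi\alpha_i$ provided $\sum_i\alpha_i<2g-2+n$ \cite{McOwen,Troyanov}. We define
\be
V_{g,n}(\alpha)=\int_{\mathcal M_{g,n}}\exp\Big(\frac{\omega_{\rm WP}}{4\pi^2}\Big),
\ee
and set $V_{g,n}=0$ when the inequality fails. Here $\omega_{\rm WP}$ is the pullback of the Goldman form by the holonomy, as in the first order formulation of JT gravity. We use the complex orientation, so $V_{g,n}$ can be negative when some $\alpha_i>1$.

\subsection{Deficits}

If all $\alpha_i<1/2$, then $V_{g,n}$ is Mirzakhani's polynomial at imaginary lengths $2\pi i\alpha_i$ \cite{TanWongZhang,DN}. We call this polynomial $P_{g,n}(\alpha)$. In our normalization $P_{0,3}=1$ and $P_{1,1}=(1-\alpha^2)/48$.

For larger angles several defects can merge into one cone point. The surface then contains a small, nearly flat region, which we call a cluster. As long as $\alpha_i<1$, a cluster is a sphere joined to the rest of the surface by a single neck. These clusters produce the corrections found in \cite{ET,AMN}.

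\subsection{General angles}

An excess carries negative curvature, so a cluster containing one can have handles and several necks. Consider a surface with angles $\alpha,\alpha_1,\dots,\alpha_n$, and a cluster of genus $h$ which contains the point $\alpha$ and a subset $I$ of the others. Let it have $r$ necks, which look from outside like cone points of angles $2\pi t_1,\dots,2\pi t_r$. We collect these data into $L=|I|+r$ signed angles $\sigma=(\alpha_I,-t_1,\dots,-t_r)$. By Gauss-Bonnet the cluster is flat when $\alpha$ equals
\be
\alpha_*=2h-1+L-\sum_{l=1}^L\sigma_l .
\ee

The geometric fact we need is the following. There are polynomials $K_{h,L}(\alpha;\sigma)$, symmetric in the $\sigma_l$, such that for almost all angles
\be\label{rec}
V_{g,n+1}(\alpha,\alpha_1,\dots,\alpha_n)=\sum_{\rm clusters}\Theta(\alpha_*-\alpha)\,K_{h,L}(\alpha;\sigma)\prod_vV_v ,
\ee
where $\Theta$ is the step function and
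\be
\sum_{\rm clusters}\equiv\sum_{\substack{h,I,r\\2h-1+L>0}}\frac{(-1)^r}{r!}\sum_{\rm outer}\ \int_0^\infty t_1dt_1\cdots t_rdt_r .
\ee
The inner sum distributes the $r$ labeled necks and the remaining points among connected stable surfaces $v$, with volumes $V_v$. Each of them receives $r_v\ge1$ necks, and $g=h+\sum_v(g_v+r_v-1)$. The term with $r=0$, where the cluster is the whole surface, is $\Theta(\alpha_*-\alpha)K_{g,n}$.

We prove \eqref{rec} in Appendix \ref{app:geom}. The method is that of Sauvaget \cite{Sau}, who derived the differential form of \eqref{rec} in a range where only $h=0$ occurs. A related factorization across walls is given in \cite{TWZ}. At this stage the $K_{h,L}$ are unknown intersection numbers. We will use only that they are polynomials, and that the same polynomial describes cone points and necks.

\section{Volumes from the $x$-$y$ swap}\label{sec:swap}

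In this section we show that the swap of Mirzakhani's recursion has the form \eqref{rec}. This fixes both the volumes and the kernel.

\subsection{The swap}\label{sec:swapdef}

We follow the conventions of \cite{ABDKS}. Let $\omega^{(g)}_{m,0}$ be produced by topological recursion on \eqref{curve}, starting from $-y\,dx$ and $B=dz_1dz_2/(z_1-z_2)^2$. The stable forms depend only on the odd part $\sinh z$ of $y$. After rescaling $z$, the result of \cite{EO} reads
\be\label{EO}
\omega^{(g)}_{m,0}=(-1)^{g-1+m}\prod_{i=1}^m\Big(dz_i\int_0^\infty\alpha_i\,d\alpha_i\,e^{-\alpha_iz_i}\Big)P_{g,m}(\alpha).
\ee
The mixed forms $\omega^{(g)}_{m,n}(z_M;z_N)$ have $m$ variables of type $x$ and $n$ of type $y$. The unstable ones are
\be
\omega^{(0)}_{1,0}=-y\,dx,\qquad\omega^{(0)}_{0,1}=-x\,dy,\qquad\omega^{(0)}_{2,0}=-\omega^{(0)}_{1,1}=\omega^{(0)}_{0,2}=B .
\ee
For $(g,m,n)\ne(0,0,0)$, a variable $z$ is converted from type $y$ to type $x$ by
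\be\label{step}
\omega^{(g)}_{m+1,n}(z_M,z;z_N)=-[\hbar^{2g}]\,\cD_x\Big(\frac{dy}{u}\,e^{ux+T}\Big),\qquad
\cD_x=\sum_{p\ge0}\Big(d\circ\frac1{dx}\Big)^p[u^p],
\ee
where $[u^p]$ extracts a coefficient and
\be\label{T}
T=\sum_{g'\ge0,\,k\ge1}\ \sum_{M'\subset M,\,N'\subset N}\frac{\hbar^{2g'-2+k}}{k!}\underbrace{\int_{z_-}^{z_+}\!\!\cdots\int_{z_-}^{z_+}}_{k}\omega^{(g')}_{|M'|,\,k+|N'|}(z_{M'};\,\cdot\,,\dots,\cdot\,,z_{N'}).
\ee
The endpoints are defined by $y(z_\pm)=y(z)\pm u\hbar/2$. In $e^T$ we keep the terms in which each spectator $z_M,z_N$ appears exactly once. When both legs of $B$ are integrated we subtract $dy_1dy_2/(y_1-y_2)^2$ from it.

The mixed forms are defined, starting from \eqref{EO}, by the mirror image of \eqref{step}, in which $x$ and $y$ and the two types are exchanged. It is proved in \cite{ABDKS} that \eqref{step} then holds. It is also proved there that the stable forms are symmetric, and regular on the diagonals, within each type. These are algebraic identities, valid for any symmetric input forms whose only diagonal pole is that of $B$. We need two further properties.

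\paragraph{Exponentials:} In the mirror of \eqref{step}, the function $e^z$ enters through $1/dy$ and through the disk term in the exponent, which is $O(u^3)$. A term of order $u^p$ with $q$ disk factors therefore carries $e^{(q-p)z}$, with $p\ge3q-1$. The term $p=0$ is $-\omega^{(g)}_{m+1,n}$, and all the others have $p-q\ge1$. By induction, in the stable cases,
\be\label{expo}
\omega^{(g)}_{m,n}=(-1)^n\omega^{(g)}_{m+n,0}+\sum_{\ell\in\mathbb N^n\setminus\{0\}}e^{-\ell\cdot z_N}R_\ell(z_M,z_N).
\ee
The sum is finite, and the forms $R_\ell$ are rational with poles at $z_i=0$ and $z_i=z_j$. In each variable of type $x$ they have no residues and vanish at infinity, because this is true of the input.

\paragraph{Poles:} For a rational curve on which $dx$ and $dy$ have simple and distinct zeros, the forms are regular in each variable of type $y$ at the zeros of $dx$ \cite[Sec.~5]{ABDKS}. This applies when $e^z$ is replaced by a Taylor polynomial of high degree. Such a replacement does not change the finitely many stable forms \eqref{EO} that enter, and the mixed forms converge uniformly on a small circle around $z=0$ as the degree grows. By the maximum principle the statement holds for $y=e^z$. Since $dy$ has no zeros, the stable forms $\omega^{(g)}_{0,n}$ are entire.

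\subsection{Solution for general angles}\label{sec:proof}

We now prove \eqref{main}, together with a formula for the kernel. With $\cS=\cS(\epsilon)=\frac2\epsilon\sinh\frac\epsilon2$ it is
\be\label{kernel}
\begin{split}
K_{h,L}(\alpha;\sigma)=\sum_{j=0}^h&\frac{(-1)^{h-j}}{j!\,(2h-2+L+j)!}\Big(\frac{\alpha_*^2-\alpha^2}{2}\Big)^{2h-2+L+j}\\
&\times[\epsilon^{2h}]\ \Big(\frac{1-\cS^{-2}}2\Big)^{j}\,\frac{e^{\alpha_*\epsilon\cS'/\cS}}{\cS^{2h+L}}\prod_{l=1}^L\cS(\sigma_l\epsilon).
\end{split}
\ee
Call the right-hand side $\widetilde K_{h,L}$ for the moment. We use induction on the Euler characteristic. At the step $(g,n+1)$ we assume \eqref{main} and $K=\widetilde K$ for all surfaces and clusters with smaller $|\chi|$.

Define the inverse Laplace transform along a vertical line by
\be
\cI_\alpha\,\omega=\frac1\alpha\int\frac{e^{\alpha z}\,\omega(z)}{2\pi i},
\ee
and let $\widetilde V$ be the transform of $(-1)^{g-1}\omega^{(g)}_{0,n+1}$ in all variables. This form is entire and polynomially bounded in vertical strips. The contours can therefore be placed anywhere, and $\alpha\alpha_1\cdots\alpha_n\widetilde V$ is well defined as a distribution.

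\paragraph{Small angles:} Moving one contour to the right in \eqref{expo} shows that $\widetilde V$ is supported on non-negative angles. Moving all of them together shows that the terms with $\ell\ne0$ do not contribute when the angles add up to less than one. In that region $\widetilde V=P_{g,n+1}$, by \eqref{EO}.

\paragraph{Recursion:} Take \eqref{step} with $m=0$, multiply by $(-1)^{g-1}$, and transform it along contours with ${\rm Re}\,z<0<{\rm Re}\,z_j$. The left-hand side is rational in $z$ with all its poles to the right of the contour. It gives zero for $\alpha>0$.

On the right-hand side the term $p=0$ gives $-\widetilde V$. The other terms contain only forms of smaller $|\chi|$. A factor $B(w,z_j)$ in \eqref{T} becomes $e^{\alpha_jw}dw$, and we let $I$ be the set of such $j$. By the induction hypothesis a stable factor becomes $(-1)^{g_v-1}V_v$, with $\int t\,dt\,e^{-tw}dw$ on each integrated leg. So all $L$ legs have the form $e^{\sigma_lw}dw$, and expanding $e^T$ produces the sum over outer surfaces with weight $1/r!$.

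Assign a factor $1/\hbar$ to each leg. The outer surfaces then supply $\hbar^{2(g-h)}$ and the sign $(-1)^{g-h-r}$. What multiplies $\frac{(-1)^r}{r!}\prod_vV_v$ is
\be\label{vertex}
(-1)^h[\hbar^{2h}]\,\cD_x\Big(\frac{dy}{u}\,e^{ux+T_0}\prod_{l=1}^L\frac1\hbar\int_{z_-}^{z_+}e^{\sigma_lw}dw\Big),
\ee
where $T_0$ consists of the disk term and the doubly integrated $B$. We show in Appendix \ref{app:kernel} that the transform of \eqref{vertex} is
\be\label{leftright}
\Theta(\alpha_*-\alpha)\widetilde K_{h,L}\quad\text{for }{\rm Re}\,z<0,\qquad\quad-\Theta(\alpha-\alpha_*)\widetilde K_{h,L}\quad\text{for }{\rm Re}\,z>0 .
\ee
Hence for $\alpha>0$ the distribution $\widetilde V$ is the function given by \eqref{rec} with $\widetilde K$ in place of $K$. By symmetry it is a function away from the origin, and we have already computed it near the origin.

\paragraph{Comparison:} In the two recursions the terms with $r\ge1$ agree by induction. Therefore
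\be
\widetilde V-V_{g,n+1}=\Theta(\alpha_*-\alpha)\big(\widetilde K_{g,n}-K_{g,n}\big).
\ee
For small angles the step function equals one, and both volumes equal $P_{g,n+1}$. The polynomial $\widetilde K_{g,n}-K_{g,n}$ vanishes on an open set, so it vanishes identically, including at negative $\sigma_l$. This completes the induction and proves \eqref{main} and \eqref{kernel}.

\subsubsection*{Check: Low genus}

The first kernels are
\be
K_{0,L}=\frac{\Delta^{L-2}}{(L-2)!},\qquad K_{1,0}=\frac{\Delta}{24},\qquad K_{1,1}=\frac{\Delta^2}{48}-\frac{(1-\sigma)^2\Delta}{24},\qquad\Delta=\frac{\alpha_*^2-\alpha^2}2 .
\ee
They give $V_{0,3}=\Theta(1-\sum_i\alpha_i)$ and $V_{1,1}=\Theta(1-\alpha)(1-\alpha^2)/48$. For the torus with a cusp and a cone point with $1<\alpha<2$, the terms $r=0,1,2$ are
\be
\begin{split}
V_{1,2}(\alpha,0)&=-\frac{\alpha^2(4-\alpha^2)}{192}-\frac{\alpha^2(2-\alpha)^2}{192}+\frac{1-(\alpha-1)^4}{48}\\
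&=-\frac{\alpha(\alpha-1)(2-\alpha)^2}{48}.
\end{split}
\ee
This agrees with equation (1.5a) of \cite{TWZ}.

For $V_{2,1}$ with $\alpha<1$ we work in units of $1/2211840$ and drop constants. The term $r=0$ is $5(9-\alpha^2)^4-64(9-\alpha^2)^3+192(9-\alpha^2)^2$. The torus cluster adds $-60\alpha^4+200\alpha^2$, and the sphere with three necks adds $256\alpha^2$. The sum $5\alpha^8-116\alpha^6+834\alpha^4-2028\alpha^2$ matches Mirzakhani's polynomial.

There is also a check at every genus. The coefficient of $\epsilon^{2h}$ in the term $j=0$ of \eqref{kernel} is the large $k$ limit of the formula of \cite{CSS} for $\psi$-integrals on double ramification cycles. This is what Appendix \ref{app:geom} leads one to expect.

\section{JT gravity with a general gas of defects}\label{sec:gas}

\subsection{Asymptotic boundaries}\label{sec:bdy}

Since the volumes have compact support, \eqref{rec} implies
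\be\label{wall}
V_{g,n+1}+\sum_{\rm clusters}\Theta(\alpha-\alpha_*)\,K_{h,L}\prod_vV_v=\text{polynomial in }\alpha .
\ee
All the non-analyticity in $\alpha$ comes from small flat regions, with a weight that does not depend on the rest of the surface. We use this to define the amplitudes $Z_{g,m,n}(\beta;\alpha)$ with $m$ AdS$_2$ boundaries and $n$ defects. In the units of \cite{TUW} we require:
\begin{enumerate}
\item With no defects, or for sufficiently small angles, they are the amplitudes of \cite{SSS,MT,Witten}.
\item The disk with one defect is $e^{\pi^2\alpha^2/\beta}/\sqrt{4\pi\beta}$ for all $\alpha$ \cite{MerT}.
\item The stable amplitudes, divided by $(4\pi^2)^{3g-3+m+n}$, obey \eqref{wall} in each angle. The outer surfaces may now carry boundaries, and may be disks with one cone point.
\end{enumerate}
When all $\alpha_i\le1$, the last rule involves only $h=0$ and $r=1$, which is the merging of defects described in \cite{TUW,ET}. The rules have at most one solution. Indeed, at the first topology where two solutions differ, their difference is polynomial in each angle and vanishes for small angles.

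The solution is given by the mixed forms:
\be\label{Z}
Z_{g,m,n}=(-1)^{g-1}(4\pi^2)^{3g-3+m+n}\int\prod_{i=1}^me^{-\beta_ix(z_i)/2\pi^2}\ \cI_{\alpha_1}\cdots\cI_{\alpha_n}\,\omega^{(g)}_{m,n}.
\ee
The variables of type $x$ run along distinct lines just above the real axis. The contours of the $\cI$'s lie to the right of all poles. In particular the energy is $E=x/2\pi^2$.

Let us verify the rules. The disk, the double trumpet and the second rule are Gaussian integrals of $ze^zdz$, $-B$ and $e^{\alpha z}dz$. In the stable cases with $\sum_i\alpha_i<1$, only the first term of \eqref{expo} contributes. The first rule then follows from \eqref{EO} and the trumpet identity
\be
-\int dz\,e^{-\beta z^2/4\pi^2}\,\frac{(2k+1)!}{z^{2k+2}}=\int_0^\infty b\,db\,\frac{e^{-b^2/4\beta}}{\sqrt{4\pi\beta}}\Big(-\frac{b^2}{4\pi^2}\Big)^k .
\ee
For the third rule we repeat the recursion step of section \ref{sec:proof}, by induction on $|\chi|$ and then on $n$. This time we place the $z$ contour to the right of $0$ and $z_M$, and to the left of $z_N$. The factors $\omega^{(0)}_{1,1}$ in \eqref{T} become disks with one cone point. By the second case of \eqref{leftright}, the right-hand side of \eqref{step} becomes minus the left-hand side of \eqref{wall}. The form $\omega^{(g)}_{m+1,n}$ is regular at $z=z_M$, so only its pole at $z=0$ contributes. This gives a polynomial in $\alpha$, as required.

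\subsection{Summing over defects}\label{sec:sum}

Set $\mu_i=4\pi^2\lambda_i$, so that $\cU(z)=\frac12z^2-\sum_i\mu_ie^{(\alpha_i-1)z}$. By \eqref{Z}, the gas is described by the power series
\be
\Omega^{(g)}_{m,n}=\sum_{k\ge0}\frac1{k!}\Big(\sum_i\mu_i\cI_{\alpha_i}\Big)^k\omega^{(g)}_{m,n+k},
\ee
where the contours lie to the right of all remaining variables. We write $\Omega^{(0)}_{1,0}=-Y\,dx$ and $\Omega^{(0)}_{0,1}=-X\,dy$. Equation \eqref{main} gives
\be\label{X}
X(z)=\cU(z)+e^{-z}\sum_{k\ge2}\sum_{i_1,\dots,i_k}\frac{\mu_{i_1}\cdots\mu_{i_k}}{k!}\int_0^\infty t\,dt\,e^{-tz}\,V_{0,k+1}(t,\alpha_{i_1},\dots,\alpha_{i_k}).
\ee
These series have three properties, each valid order by order in $\mu$.

\paragraph{Right half-plane:} The quantities $e^z(X-\cU)$, $\Omega^{(0)}_{0,2}-B$ and the stable $\Omega^{(g)}_{0,n}$ are Laplace transforms of volumes. They are entire, bounded for ${\rm Re}\,z\ge-1$, and tend to zero as $z\to+\infty$.

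\paragraph{Left half-plane:} Evaluate the $\cI$'s on \eqref{expo} by residues, one after the other. A contour is closed to the left only if the exponent it has accumulated is positive, and only then can it pick up a pole at a variable $z$ of type $x$. The dependence on $z$ is therefore a finite sum of rational functions times $e^{\sigma z}$ with $\sigma\ge0$. In particular it is polynomially bounded at large $|z|$ with ${\rm Re}\,z\le-1$.

\paragraph{Deformed swap:} The spectators in \eqref{step} are distributed among the factors of $e^T$ in all possible ways. Summing over them therefore replaces $\omega$ by $\Omega$ on both sides. The exponent now contains a term $u(x-X)$. We remove it by the change of variable
\be
X(\zeta)=\tfrac12z^2,\qquad\zeta=z+O(\mu),
\ee
using the invariance \eqref{exact} of $\cD_x$. For the disk the same step is Lagrange inversion, and it gives $Y(z)=e^\zeta$. So once the variables of type $x$ are expressed through $\zeta$, the forms $\Omega$ obey \eqref{step} on the curve $(X(\zeta),e^\zeta)$. In particular $\Omega^{(0)}_{2,0}=-\Omega^{(0)}_{1,1}=\Omega^{(0)}_{0,2}$.

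\medskip
The last property implies loop equations. For two systems related by the swap, one obeys the linear and quadratic loop equations at a simple zero of $dx$ if and only if the other is regular there \cite[Sec.~5]{ABDKS}, \cite[Sec.~5]{ABDKS2}. This is a local statement about finitely many Taylor coefficients. Since the stable $\Omega^{(g)}_{0,n}$ are entire, the $\Omega^{(g)}_{m,0}$ obey the loop equations for every gas.

\subsection{String equation}\label{sec:string}

Equation \eqref{X} still contains infinitely many volumes. We now show that the same curve is determined by \eqref{string}.

\paragraph{Existence:} Identify a function $\int f(d\sigma)e^{\sigma s}$ with the finite measure $f$. These measures form a Banach algebra under convolution. Write $y=e^s(1+\eta)$, so that
\be
\eta=-\int\nu(d\sigma)\int_{\sigma-1}^0d\tau\,e^{\tau s},\qquad s\eta=\int\nu(d\sigma)\big(e^{(\sigma-1)s}-1\big).
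\ee
Both belong to the algebra, and $\|\eta\|\le\|\nu\|$. It follows that
\be\label{Ulog}
\cU(\log y)-\tfrac12s^2=s\eta\,\frac{\log(1+\eta)}{\eta}+\tfrac12\log^2(1+\eta)-\sum_i\mu_i\,e^{(\alpha_i-1)s}(1+\eta)^{\alpha_i-1}
\ee
is an analytic function of $(\nu,\mu)$ for $\|\nu\|<1$. At the origin, the derivative in $\nu$ of its restriction to $[-1,0)$ is a translation by $-1$, which is invertible. The implicit function theorem gives a unique small solution, analytic in $\mu$. It begins with $\nu=\sum_{\alpha_i<1}\mu_i\delta_{\alpha_i}+O(\mu^2)$.

\paragraph{Disk:} Define $\widetilde X$ and $\widetilde Y$ from this solution by $\widetilde X(\log y(s))=x(s)$ and $\widetilde Y(\sqrt{2x(s)})=y(s)$. The string equation says that $x-\cU(\log y)$ has only frequencies below $-1$. Also $\log y-s$ has only non-positive frequencies, and at each order in $\mu$ all the measures have compact support. Hence $e^z(\widetilde X-\cU)$ has the right half-plane property. Since $y$ and $x-s^2/2$ have only non-negative frequencies, $\widetilde Y$ is bounded for ${\rm Re}\,z\le-1$ at each order.

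Both pairs obey $X(\log Y(z))=z^2/2$. At the lowest order at which they could differ,
\be
e^z\,\delta X(z)=-z\,\delta Y(z).
\ee
The left side is entire and bounded for ${\rm Re}\,z\ge-1$. The right side is polynomially bounded for ${\rm Re}\,z\le-1$. By Liouville's theorem both are a polynomial, which must vanish because it tends to zero at $+\infty$. Therefore $X=\widetilde X$ and $Y=\widetilde Y$. Collecting the two values of $z$ with the same energy in \eqref{Z} gives \eqref{rho}.

\paragraph{Cylinder:} The same argument gives
\be\label{cyl}
\Omega^{(0)}_{2,0}=\frac{ds_1ds_2}{(s_1-s_2)^2}.
\ee
Fix the second point with ${\rm Re}\,\zeta_2>0$. In the variable $\zeta_1$, the right-hand side differs from $B$ by $d_1d_2\log\frac{s_1-s_2}{\zeta_1-\zeta_2}$, which has the right half-plane property. In the variable $z_1$ it is bounded for ${\rm Re}\,z_1\le-1$. Section \ref{sec:sum} gives the corresponding statements for $\Omega^{(0)}_{0,2}=-\Omega^{(0)}_{1,1}$. The lowest order difference is again a polynomial that tends to zero.

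\subsection{Summary: Three types of gas}

\paragraph{\underline{All $\alpha_i\le1$}:} The only non-negative frequency in \eqref{Ulog} is zero, so $x=\frac12s^2+2\pi^2E_0$ for a constant $E_0$. Let $\zeta_0(s)$ solve $\cU(\zeta_0)=x(s)$ at large ${\rm Re}\,s$. By \eqref{string}, $y-e^{\zeta_0}$ has only negative frequencies. Now integrate \eqref{TUW} by parts and substitute $2\pi\Phi=\zeta_0(s)$. Negative frequencies do not contribute, so we may replace $e^{\zeta_0}$ by $y$. Closing the contour to the left, around the cut, gives
\be
\mathcal F(u)=\frac1{4\pi^2}\oint\frac{1}{2\pi i}\frac{y\,dx}{\sqrt{2x-4\pi^2u}}=2e^{-S_0}\int_{E_0}^u\frac{\rho(E)\,dE}{\sqrt{u-E}} .
\ee
Thus $\mathcal F(E_0)=0$, and Abel inversion gives the density in \eqref{TUW}.

In Appendix \ref{app:poles} we show that the stable $\Omega^{(g)}_{m,0}$ equal their principal parts at $s=0$. Together with the loop equations, this is equivalent to topological recursion \cite{BS}. We recover the one-matrix model of \cite{TUW} at every genus.

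\paragraph{\underline{All $\alpha_i>1$}:} The solution is $\nu=0$, so $y=e^s$ and $x=\cU(s)$. We study this case in the next section.

\paragraph{\underline{Deficits and excesses}:} Both $x$ and $y$ are deformed, and continuing \eqref{TUW} past $\alpha=1$ gives the wrong density. For example, take $\alpha_1+\alpha_2<1<\alpha_3$. Then \eqref{X} contains $\mu_1\mu_2e^{-z}/z^2$, and Lagrange inversion produces a term $-\mu_1\mu_2\mu_3\,\partial_x(e^{(\alpha_3-1)z}/z^3)$ in $Y$. At this order \eqref{TUW} can contain only the exponent $\alpha_1+\alpha_2+\alpha_3-2$ of the three merged defects.

\medskip
As soon as an excess is present, no one-cut one-matrix model reproduces the amplitudes. In such a model the cylinder is the double trumpet times $e^{-(\beta_1+\beta_2)E_0}$, so its first order correction is proportional to $\sqrt{\beta_1\beta_2}$. Either \eqref{wall} or \eqref{cyl} gives instead
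\be
Z_{0,2,1}=\frac{\sqrt{\beta_1\beta_2}}{\pi}-\frac{4\pi^3}{\sqrt{\beta_1\beta_2}}\int_{\substack{t_1,t_2>0\\ t_1+t_2<\alpha-1}}t_1dt_1\,t_2dt_2\ e^{\pi^2t_1^2/\beta_1+\pi^2t_2^2/\beta_2}.
\ee
The second term is nonzero exactly when $\alpha>1$. It describes two disks joined through a flat throat which contains the defect. Terms with different $\alpha$ grow at different rates as $\beta_1\to0$, so they cannot cancel between species.

\section{Dilaton-gravity with growing potentials}\label{sec:dil}

We now regard a gas of excesses as a quantization of the action $-\frac12\int\sqrt g\,[\Phi R+2U(\Phi)]$, with
\be
U(\Phi)=\tfrac12\hU'(\Phi)=\Phi-\sum_i2\pi(\alpha_i-1)\lambda_i\,e^{2\pi(\alpha_i-1)\Phi},\qquad\alpha_i>1 .
\ee
The relation between the $\lambda_i$ and the coefficients of the potential depends on the scheme \cite{Witten,TUW}. This choice agrees with that of \cite{TUW} near $\alpha=1$.

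\subsection{Disk and cylinder}

Since $s=2\pi\Phi$ and $x=2\pi^2\hU$, equation \eqref{rho} becomes \eqref{horizons}. The partition functions are
\be
\begin{split}
\langle Z(\beta)\rangle_{g=0}&=\frac{e^{S_0}}{4\pi\beta}\int d\Phi\,e^{2\pi\Phi-\beta\hU(\Phi)},\\
\langle Z(\beta_1)Z(\beta_2)\rangle_{C,\,g=0}&=-\frac1{4\pi^2}\int d\Phi_1d\Phi_2\,\frac{e^{-\beta_1\hU(\Phi_1)-\beta_2\hU(\Phi_2)}}{(\Phi_1-\Phi_2+i0)^2}.
\end{split}
\ee
These hold to all orders in $\lambda_i$. If all $\lambda_i<0$, the integrals converge and $\hU$ is convex. Then $\hU=E$ has exactly two real roots above the edge, and $\rho$ is positive however large the couplings are.

The roots $\Phi_\pm$ are the values of the dilaton at the outer and inner horizons of the classical black hole of energy $E$. Kruthoff and Levine \cite{KL} proposed that inner horizons contribute to the semiclassical density of states. For a gas of excesses the sum over the two horizons receives no corrections.

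\subsection{Higher topologies}

A closed surface with $k$ defects from the gas and $n$ other cone points has positive area only if $k\,(\min_i\alpha_i-1)<2g-2+n$. Each $\Omega^{(g)}_{0,n}$ is therefore a polynomial in the couplings, and $X=\cU$. The swap \eqref{step} then gives every $\Omega^{(g)}_{m,0}$, summed over all numbers of defects, as a finite expression in elementary functions.

In the stable cases these functions have poles at all complex zeros of $U$, and nowhere else. Suppose the couplings are real and the zeros are simple. The loop equations hold at each zero, and Appendix \ref{app:poles} shows that the forms are the sums of their principal parts. They are therefore given by topological recursion on
\be\label{classical}
x=2\pi^2\hU(\Phi),\qquad y=e^{2\pi\Phi},\qquad B=\frac{d\Phi_1d\Phi_2}{(\Phi_1-\Phi_2)^2},
\ee
with residues summed over all solutions of $U(\Phi)=0$. The sum is taken over the expanding squares described in that Appendix.

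Only one of these constant dilaton solutions stays finite as $\lambda\to0$, but the others cannot be dropped even in perturbation theory. For example, for one species with $a=\alpha-1$,
\be
\sum_{\cU'(z)=0}\frac{e^{-z}}{\cU''(z)}=\sum_{0\le k<1/a}\frac{(-\mu a)^k}{k!}(1-ka)^k .
\ee
This follows by integrating $e^{-z}/\cU'$ along a vertical line to the left of all the zeros and expanding in $\mu$. The zero near the origin alone gives the same series without the upper limit. The distant zeros impose the Gauss-Bonnet bound.

\section{Discussion}\label{sec:disc}

We have shown that the WP volumes for all cone angles are the $x$-$y$ dual of Mirzakhani's polynomials, and we used this to sum a gas of arbitrary defects. Deficits deform the function $y$ and preserve the one-matrix structure. Excesses deform $x$ and do not. We close with three questions that we have not settled.

\subsection*{Boundaries from the path integral}

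The rules of section \ref{sec:bdy} have a unique solution, and they reproduce \cite{TUW} for $\alpha\le1$. For $\alpha>1$ they remain a definition. It may be possible to derive them by the equivariant localization used in \cite{ET}.

\subsection*{A two-matrix integral}

Equations \eqref{string} resemble the planar equations of the two-matrix model \cite{DKK}, with continuous frequencies in place of Laurent polynomials. This suggests that a defect is the trace of the power $\alpha$ of a second matrix. We have not constructed such an integral, and we make no claim beyond the genus expansion.

\subsection*{Mixed gases at finite coupling}

With both deficits and excesses we have the amplitudes at each order, the loop equations, and convergence of the curve at small coupling. We expect topological recursion over all zeros of $x'(s)$ to hold as well, but we have shown it only for the two pure cases. The mixed case includes potentials with a $\sinh$ term, so it would allow a comparison with the minimal string at finite $p$.

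\appendix

\section{Clusters from $k$-differentials}\label{app:geom}

In this Appendix we prove \eqref{rec}. Here $n$ counts all marked points $p_i$, the first one is distinguished, and $D=3g-3+n$. Constants may depend on the topology but not on the large integer $k$.

Take integers $a_i$ with $|a_i|\le ck$, for a fixed large integer $c$. The bundle $\omega_{\log}^k(-\sum a_ip_i)$ has degree $N=k(2g-2+n)-\sum a_i$. Let $\cE$ be the vector bundle over $\Mb_{g,n}$ of sections of $\omega^k_{\log}(ck\sum p_i)$. Let $\pi:\mathbb P\cE\to\Mb_{g,n}$ be its bundle of lines, and $\xi=c_1(\mathcal O(1))$.

We denote by $X_a\subset\mathbb P\cE$ the closure of the locus of sections of $\omega_{\log}^k(-\sum a_ip_i)$ on smooth curves, with $N$ simple zeros away from the markings. We leave out $k$-th powers of holomorphic one-forms. Then $X_a$ has pure dimension $D-g+N$ \cite{BCGGM,Schmitt}, and it is empty for $N<0$. Define
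\be
S_a=\sum_{j\ge0}\pi_*\big(\xi^j[X_a]\big),\qquad F_a=\pi_*[X_a].
\ee
By dimension, $F_a=0$ unless $0\le N\le g$.

\subsection*{Known results}

\paragraph{Comparison:} If $a_i\ge1$ and $a_i/k\to\alpha_i$ with $\sum\alpha_i<2g-2+n$, then
\be\label{comp}
(-k^2)^{-D}\int S_a\ \longrightarrow\ V_{g,n}(\alpha).
\ee
Theorem 1.1 of \cite{TWZ} states this for the curvature of the area metric on $\mathcal O(1)$. The top power of that curvature integrates to the top power of $\xi$ by \cite{CMZ}.

\paragraph{Divisor relation:} Let all $a_i\ge1$. The leading Taylor coefficient of the differential at $p_1$ is a section of a line bundle of class $\xi+a_1\psi_1$. With the simple zeros marked, its divisor is a sum over two-level graphs with $p_1$ on the lower level \cite[Thm.~2.7]{SauFlat}, \cite[Sec.~3]{Sau}. Each node has an integer twist $b\ge1$, which enters as $a=b$ on the upper side and $a=-b$ on the lower side.

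Call an upper vertex abelian if it carries the $k$-th power of a holomorphic one-form. A graph with no abelian vertex has no residue condition, and its multiplicity is $\prod b/|{\rm Aut}|$. The other graphs contribute an effective cycle $R_a$. In both cases the locus is the product of a lower-level locus with the projectivized product of the upper cones of differentials.

Now forget the simple zeros. A graph of the first kind is contracted if it has several lower vertices. A lower vertex that becomes unstable survives only if it carries $p_1$ and one zero. The change in $\psi_1$ reduces its multiplicity from $a_1+1$ to one. We obtain
\be\label{div}
(\xi+a_1\psi_1)[X_a]=[X_{a+e_1}]+\sum_\Gamma\frac{\prod b}{|{\rm Aut}\,\Gamma|}[X_\Gamma]+R_a ,
\ee
where $e_1=(1,0,\dots,0)$ and $\Gamma$ runs over clusters with $r\ge1$ necks and integer twists.

\paragraph{Polynomiality:} The twisted double ramification cycle is a polynomial in $(a,k)$ \cite{BHPSS,Spelier}. Unless all entries are positive multiples of $k$, it equals the closure of the stratum of $k$-differentials plus a sum over star graphs \cite{HS,BHPSS}. The outlying vertices of these graphs are abelian, the central vertex has smaller genus, and the weight is $k^{-\#\rm outlying}\prod b/|{\rm Aut}|$.

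Suppose no entry is a positive multiple of $k$. Then the outlying vertices carry no markings, and their twists are $k$ times integers from a fixed finite list. The new entries $-b$ on the central vertex are negative. By induction on the genus, the class of the stratum is a polynomial in $(a,k)$. Forgetting the $N$ simple zeros, whose entries are $k+1$, we conclude that for fixed $N$ the class $F_a$ is a polynomial on this set of $a$.

\subsection*{Estimates}

Choose an ample class $H$ on $\Mb_{g,n}$ so large that $kH-j\psi$ is nef on every stratum, for the cotangent line at any marking or branch of a node and any order $j=O(k)$ that can occur. Then $A=\xi+kH$ is nef on $\mathbb P\cE$. To see this, take a complete curve in $\mathbb P\cE$. After a finite cover, choose a component of its generic fiber on which the differential is nonzero, and a marking or node on that component. The leading Taylor coefficient there is a nonzero section of a bundle of class $\xi+j\psi$.

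For an effective cycle $Y$ of dimension $d$ in $\mathbb P\cE$, define
\be
\|Y\|=\sum_{l}k^{2l}A^{d-l}H^l\cdot Y .
\ee
All terms are non-negative. Expanding $\xi=A-kH$ and using $d=O(k)$ gives
\be\label{bound}
k^{2i}\,\big|\xi^{d-i}\gamma_1\cdots\gamma_i\cdot Y\big|\le C\|Y\|
\ee
whenever the classes $\gamma_l$ and $H-\gamma_l$ are nef.

If $Y'$ is an effective divisor on $Y$ of class $\xi+j\psi_i$, then $\|Y'\|\le\|Y\|$. The components of $X_a$ have the expected dimension, so they are cut out of $\mathbb P\cE$ by a sequence of such divisors, one for each Taylor coefficient. By Grothendieck-Riemann-Roch, ${\rm ch}_j(\cE(-kH))=O(k^{j+1})$, so the $j$-th Segre class of this bundle is $O(k^{2j})$. Hence
\be\label{normX}
\|X_a\|\le\|\mathbb P\cE\|=O(k^{2D}).
\ee
Equation \eqref{div} gives $\|X_{a+e_1}\|+\|R_a\|\le\|X_a\|$. This telescopes to $\sum_{a_1}\|R_a\|=O(k^{2D})$.

On $R_a$ we can improve \eqref{bound} by a factor of $k$. Each component $Y$ has an abelian vertex $v$. The projectivized stratum at $v$ belongs to a finite list independent of $k$. It has dimension $e=2g_v-2+n_v\ge1$ and is generically finite over its image in moduli space. On it $\xi$ is $k$ times a fixed class. Its Segre number is therefore $c_vk^e\int H_v^e$, where $H_v$ is the part of $H$ on that factor and $c_v$ does not depend on $k$. The Segre class of a product of cones is the product of the Segre classes, so
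\be\label{small}
k^{2i}\big|\xi^{d-i}\psi_1^i\cdot Y\big|=|c_v|\,k^{2i+e}\big|\xi^{d-i-e}\psi_1^iH_v^e\cdot Y\big|\le\frac Ck\|Y\| .
\ee

\subsection*{The limit}

Multiply \eqref{div} by $\sum_j\xi^j$ and push it forward. With $\iota_\Gamma$ the gluing map and $F$ the class of the lower vertex,
\be
(1+a_1\psi_1)S_a=S_{a+e_1}+F_a+\sum_\Gamma\frac{\prod b}{|{\rm Aut}\,\Gamma|}\,\iota_{\Gamma*}\Big(F\otimes\bigotimes_vS_v\Big)+\sum_j\pi_*(\xi^jR_a).
\ee
We regard $F_a$ as the cluster with $r=0$. Now iterate in $a_1$ until $N<0$, and integrate. A term produced when the first entry is $a_1'$ is multiplied by $\prod_{j=a_1}^{a_1'}(1+j\psi_1)^{-1}$. The coefficient of $\psi_1^i$ in this product is a polynomial of degree $2i$ in $(a_1,a_1')$. By \eqref{small}, the terms containing $R$ add up to $O(k^{2D-1})$ and drop out of \eqref{comp}.

Consider a cluster with twists $b=kt$ and $N_0\le h$ zeros on the lower vertex. It has $a_1'=k\alpha_*-N_0$, where $\alpha_*$ is computed from $a_I/k$ and $t$. It contributes when $a_1'\ge a_1$, with weight
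\be\label{finitek}
\int_{\Mb_{h,L+1}}F_{(a_1',\,a_I,\,-b)}\prod_{j=a_1}^{a_1'}\frac1{1+j\psi_1}.
\ee
By \eqref{bound} and \eqref{normX} this is uniformly $O(k^{2D_0})$, with $D_0=3h-2+L$.

If $\alpha_*$ and the $\alpha_I$ tend to non-integers, then for large $k$ the weight \eqref{finitek} is a fixed polynomial in $(a_1,a_I,-b,k)$. It is symmetric in the $L$ entries $(a_I,-b)$, and the bound shows that its degree is at most $2D_0$. Divide by $(-k^2)^{D_0}$, sum over $N_0$, and let $k\to\infty$. The result is a polynomial $K_{h,L}(\alpha;\sigma)$.

We have $D=D_0+r+\sum_vD_v$. Each neck therefore receives a factor $-k^{-2}$, which turns $\sum_bb$ into $-\int t\,dt$. The rescaled outer factors are uniformly bounded by \eqref{normX}, and they converge for almost all $t$ by \eqref{comp}. Dominated convergence gives \eqref{rec} for generic angles.

One case remains. If $L=0$ then $\alpha_*$ is always an integer. This term occurs only for $n=1$, and it is a polynomial in $a_1$ of bounded degree. Its limit exists because every other term converges, and it is therefore a polynomial in $\alpha$.

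\section{The cluster kernel}\label{app:kernel}

In this Appendix we evaluate \eqref{vertex}. For any function $f(z,u)$ polynomial in $u$, the sum in $\cD_x$ telescopes:
\be\label{exact}
\cD_x\big(e^{ux}\,d(e^{-ux}f)\big)=\cD_x(df-uf\,dx)=0 .
\ee
A formal change of variable close to the identity alters a one-form by an exact form. So in $\cD_x(e^{ux}\varphi)$ we may pull $\varphi$ back by any such change whose coefficients are polynomial in $u$. A simple pole of $\varphi$ at $u=0$ is allowed if the change is trivial there.

Write $z_\pm=w\pm\epsilon/2$, so that $u\hbar=e^w\epsilon\cS$ and $y=\frac{u\hbar}2\coth\frac\epsilon2$. Set $\kappa=\epsilon\cS'/\cS$ and $Q=(1-\cS^{-2})/2$. Direct integration from $z_-$ to $z_+$ gives
\be
\begin{gathered}
\frac1\hbar\int x\,dy=u\Big(\frac{(w+\kappa)^2}2+Q\Big),\qquad
\frac1\hbar\int e^{\sigma z}dz=u\,e^{(\sigma-1)w}\,\frac{\cS(\sigma\epsilon)}{\cS},\\
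\frac12\iint\Big(B-\frac{dy_1dy_2}{(y_1-y_2)^2}\Big)=\log\cS .
\end{gathered}
\ee
At fixed $u$ we also have $dy=-e^wd\epsilon/(\epsilon\cS)$. The form multiplying $e^{ux}$ in \eqref{vertex} is therefore
\be
\varphi=-\frac{d\epsilon}{\epsilon}\,u^{L-1}\,e^{(1-L+\sum\sigma_l)w}\,e^{-u(w+\kappa)^2/2-uQ}\prod_l\frac{\cS(\sigma_l\epsilon)}{\cS}.
\ee
We take $\tilde z=w+\kappa=z+O(u^2\hbar^2)$ as the new variable. Then $\epsilon$ depends only on
\be
q=u\hbar\,e^{-\tilde z}=\epsilon\,\cS\,e^{-\kappa},\qquad d\tilde z=-dq/q .
\ee
The coefficient of $\hbar^{2h}$ at fixed $\tilde z$ is a residue in $q$, which we can evaluate in the variable $\epsilon$:
\be
[\hbar^{2h}]\,\varphi=e^{-u\tilde z^2/2}\,e^{-\alpha_*\tilde z}\,d\tilde z\ u^{2h-1+L}\ [\epsilon^{2h}]\ \frac{e^{\alpha_*\kappa-uQ}}{\cS^{2h+L}}\prod_l\cS(\sigma_l\epsilon).
\ee
By \eqref{exact} we may rename $\tilde z$ as $z$. The Gaussian then cancels $e^{ux}$.

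It remains to transform $(d\circ\frac1{dx})^{p+1}(e^{-\alpha_*z}dz)$. On $f(\alpha)=\cI_\alpha\omega$, the operator $d\circ\frac1{dx}$ acts as $f\mapsto\int_\alpha^{\infty}\alpha'f\,d\alpha'$ if ${\rm Re}\,z<0$, and as $f\mapsto-\int_{-\infty}^{\alpha}\alpha'f\,d\alpha'$ if ${\rm Re}\,z>0$. Starting from $\alpha f=\delta(\alpha-\alpha_*)$ we get $\frac1{p!}\big(\frac{\alpha_*^2-\alpha^2}2\big)^p$, multiplied by $\Theta(\alpha_*-\alpha)$ or by $-\Theta(\alpha-\alpha_*)$ respectively. Expanding $e^{-uQ}$ gives \eqref{leftright} with the polynomial \eqref{kernel}.

\section{Principal parts}\label{app:poles}

In this Appendix we show that, for the two pure gases, a stable $\Omega^{(g)}_{m,0}$ is the sum of its principal parts in one variable $\zeta$, with the others held fixed.

Consider a region with ${\rm Re}\,\zeta\ge-1$ and $|\zeta|$ large, on which $|X'|\ge c|\zeta|$ for some $c>0$ and the ratios $X^{(j)}/X'$ with $j\geq1$ are bounded. We claim that on it
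\be\label{decay}
\Omega^{(g)}_{m,0}=O(1/|\zeta|)\,d\zeta .
\ee
In the deformed swap, the term $p=0$ depends on $\zeta$ through $B$ or through the Laplace transform of a compactly supported piecewise polynomial, so it obeys \eqref{decay}. Any other term has $p$ powers of $X'$ in the denominator and $q\le p-1$ disk factors in the numerator, as in section \ref{sec:swapdef}. The factor $e^\zeta$ in $dy$ is canceled by any leg, disk factor or doubly integrated $B$. This proves the claim.

\subsection*{Case $\alpha_i\le1$}

The hypotheses hold order by order in $\mu$ on the whole right half-plane, and $s-\zeta$ is bounded there. Since $z^2=s^2+4\pi^2E_0$, the polynomial bound on the left half-plane carries over from $z$ to $s$. The only pole is at $s=0$. Each order is therefore a Laurent polynomial in $s$ which vanishes at infinity.

\subsection*{Case $\alpha_i>1$}

Here $X=\cU$ and we work at finite real couplings. Let $a=\max_i\alpha_i-1$, and consider the squares $|{\rm Re}\,\zeta|,|{\rm Im}\,\zeta|\le2\pi j/a$ for large integers $j$. On the horizontal sides $e^{a\zeta}$ is real. On each vertical side one of $\zeta$ and $e^{a\zeta}$ dominates. The other exponentials are $o(|\zeta|+|e^{a\zeta}|)$. Hence $|\cU'|\ge c(|\zeta|+|e^{a\zeta}|)$ on the boundaries of the squares. So \eqref{decay} holds on their parts with ${\rm Re}\,\zeta\ge-1$, and also on the line ${\rm Re}\,\zeta=-1$.

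For ${\rm Re}\,\zeta\le-1$ and large $|\zeta|$ there are no poles, and the expansion in $\mu$ converges. The explicit formula contains only finitely many growing exponentials, while each order in the expansion of $1/\cU'$ brings a decaying one. The remainder after sufficiently many orders is therefore polynomially bounded. The first orders are polynomially bounded by section \ref{sec:sum}, because $z-\zeta$ has only positive frequencies. The Phragm\'en-Lindel\"of principle then extends \eqref{decay} to this half-plane. Cauchy's formula on the squares expresses $\Omega^{(g)}_{m,0}$ as the sum of its principal parts.

\end{document}
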